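\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\Wmin}{\mathcal{W}^{\mathrm{min}}}
\newcommand{\Wmax}{\mathcal{W}^{\mathrm{max}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sharp Scales for Normal Dilations of Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
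Let $C_d$ be the least constant such that every $d$-tuple of contractions dilates to commuting normal operators of norm at most $C_d$. Passer proved that $C_d\le\sqrt{2d}$. We show that $C_d(C_d+1)\le 2d$, which improves the known upper bounds and gives $C_2<1.562$ and $C_3\le2$. We then determine the growth of $C_d$, proving that $C_d/\sqrt d\to\sqrt2$, with a relative error which lies between constant multiples of $d^{-1/3}$ and $\log\log d/\log d$. The extremal examples come from lattice translations in the presence of magnetic flux. We also characterize Passer's SD-tuples, which govern products of minimal matrix convex sets over symmetric sets.
\end{abstract}

\maketitle

\section{Introduction}

The spectral theorem identifies a tuple of commuting normal operators with the coordinate functions on a compact set. Other tuples may be compared with this model through dilation.

\begin{definition}
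A tuple $N\in\mathcal B(K)^d$ is \textit{normal} if its members are commuting normal operators. It is a \textit{dilation} of $T\in\mathcal B(H)^d$ if $T_j=J^*N_jJ$ for all $j$, where $J:H\to K$ is an isometry.
\end{definition}

Following \cite{DDSS}, a compact convex set $K$ determines two matrix convex sets. The set $\Wmin(K)$ consists of the matrix tuples having a normal dilation with joint spectrum in $K$, and $\Wmax(K)$ consists of the matrix tuples whose joint numerical range lies in $K$. Every contraction has a unitary dilation \cite{halmos}, so $\Wmin(\cD)$ is the set of matrix contractions. Several contractions can be dilated simultaneously to a normal tuple only at the cost of a larger norm.

\begin{definition}
The \textit{universal commuting dilation constant} $C_d$ is the infimum of all $C$ such that every $d$-tuple of contractions has a normal dilation $N$ with $\|N_j\|\le C$ for each $j$. Equivalently, it is the optimal scale in the containment
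\[
\prod_{j=1}^d\Wmin(\cD)\subseteq C\cdot\Wmin\big(\cD^d\big).
\]
\end{definition}

For self-adjoint contractions, the corresponding constant is exactly $\sqrt d$, and it is attained by anticommuting unitaries \cite[Theorem 6.7]{PSS}. Together with \cite[Theorem 4.4]{passer}, this gives
\[
\sqrt d\le C_d\le\sqrt{2d},
\]
and the optimality of $\sqrt{2d}$ was left open in \cite{passer}. Unitaries which commute up to scalars yield the numerical lower bounds $1.543$ for $C_2$ and $1.858$ for $C_3$ \cite{GS,GPSS}. After the experiments of \cite{GSS} suggested that $C_2<2$, Thompson \cite{thompson} proved that $C_2<1.5724$, and that for large $d$,
\begin{equation}\label{eq:thompson}
1.09\sqrt d\le C_d\le\sqrt{2d-\log d+O(1)}.
\end{equation}
Dhang and Mukherjee \cite{DM} then obtained $C_2\le\pi/2\approx1.5708$ and $C_3\le2.0243$. These results leave a constant factor between the upper and lower bounds for large $d$. Our main purpose is to close that gap.

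In section \ref{sec:prod}, we consider the abstract approach to $C_d$ in \cite{passer}, which passes through products of simplices and diamonds. Theorem \ref{thm:SD} solves that containment problem completely. Its scale turns out to be $d$, so contractions must be treated directly.

In section \ref{sec:upper}, we show that a dilation theorem for contractions can be improved by applying it to their squares. The fixed point of this procedure is Theorem \ref{thm:upper}, which gives
\[
C_d\le\frac{\sqrt{8d+1}-1}{2}\quad\text{for all }d,\qquad C_2\le\frac{\sqrt{17}-1}{2}\approx1.5616,\qquad C_3\le2.
\]
For large $d$, Theorem \ref{thm:third} goes further, replacing the term $\log d$ in (\ref{eq:thompson}) by a multiple of $d^{2/3}$.

Finally, in section \ref{sec:lower}, we prove that the leading term cannot be lowered. Theorems \ref{thm:third} and \ref{thm:lower} provide absolute constants $c_1,c_2>0$ such that for all large $d$,
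\begin{equation}\label{eq:main}
\frac{c_1}{d^{1/3}}\ \le\ 1-\frac{C_d}{\sqrt{2d}}\ \le\ c_2\,\frac{\log\log d}{\log d}.
\qquad\text{In particular,}\quad \lim_{d\to\infty}\frac{C_d}{\sqrt d}=\sqrt2.
\end{equation}
We do not determine the exact value of $C_d$ for any $d\ge2$.

\section{Products of Symmetric Sets}\label{sec:prod}

Both of our lower bounds use the following standard estimate. Throughout, $\tau$ denotes the normalized trace of a matrix algebra.

\begin{lemma}\label{lem:trace}
Suppose $X\in M_n^d$ has a normal dilation with joint spectrum in a compact set $K$. Then for all $A,A'\in M_n^d$,
\[
\Big|\sum_j\tau(A_jX_j+A_j'X_j^*)\Big|\le\max_{z\in K}\Big\|\sum_j (z_jA_j+\bar z_jA_j')\Big\|.
\]
\end{lemma}
\begin{proof}
The compression of the spectral measure is a positive matrix-valued measure $E$ on $K$ with $E(K)=I$ and $\int z_j\,dE=X_j$. Write $dE=F\,d\mu$, where $\mu=\tau\circ E$ is a probability measure, $F(z)\ge0$, and $\tau(F(z))=1$. The sum on the left is the $\mu$-average of the value of the state $\tau(\,\cdot\,F(z))$ at $\sum_j(z_jA_j+\bar z_jA_j')$.
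\end{proof}

Let $\Delta_n\subseteq\bR^n$ be the convex hull of $0$ and the standard basis, and let $\Diamond_n$ be the real $\ell^1$ unit ball.

\begin{definition}(\cite[\S2]{passer})
Positive numbers $a_1,\ldots,a_d$ form an \textit{SD-tuple} if $\Wmax(\Delta_n^d)\subseteq\Wmin(\prod_j a_j\Diamond_n)$ for every $n$. The infimum of those $C$ for which $(C,\ldots,C)$ is an SD-tuple is denoted $\mathcal U(d)$.
\end{definition}

It is shown in \cite[\S2]{passer} that SD-tuples are exactly the scales for which $\prod_j\Wmin(K_j)\subseteq\Wmin(\prod_ja_jK_j)$ holds for all symmetric compact convex sets $K_j$, so that $C_d\le\mathcal U(d)$. It is also shown there that $\sum a_j^{-1}\le1$ is sufficient and $\sum a_j^{-2}\le 1$ is necessary, and the second condition is suggested as the more likely characterization. In fact the first is correct. The proof uses mutually unbiased bases as they are used for steering inequalities in \cite{steering}.

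\begin{theorem}\label{thm:SD}
A tuple $(a_1,\ldots,a_d)$ of positive numbers is an SD-tuple if and only if $\sum_ja_j^{-1}\le1$. Consequently, $\mathcal U(d)=d$.
\end{theorem}
\begin{proof}
Only necessity remains to be proved. Let $p>d$ be an odd prime, and for $1\le j\le d$ and $1\le k\le p$, let $P_{jk}\in M_p$ be the projection onto the vector $p^{-1/2}(e^{2\pi i(jx^2+kx)/p})_{x\in\bZ/p\bZ}$. For fixed $j$ these vectors form an orthonormal basis, so $(P_{jk})\in\Wmax(\Delta_p^d)$. By the evaluation of quadratic Gauss sums, vectors from different bases have inner products of modulus $p^{-1/2}$.

If $(a_1,\ldots,a_d)$ is an SD-tuple, apply Lemma \ref{lem:trace} with $X_{jk}=P_{jk}$, $A_{jk}=a_j^{-1}P_{jk}$, and $A'=0$. The maximum occurs at an extreme point of $\prod_ja_j\Diamond_p$, so
\[
\sum_ja_j^{-1}\le\max_{k_1,\ldots,k_d}\ \max_{\pm}\Big\|\sum_j\pm P_{jk_j}\Big\|\le\max_{k_1,\ldots,k_d}\Big\|\sum_jP_{jk_j}\Big\|\le1+\frac{d-1}{\sqrt p}.
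\]
The last step holds because a sum of rank one projections has the same norm as the associated Gram matrix. Now let $p\to\infty$.
\end{proof}

\section{Squares and Dilation Scale}\label{sec:upper}

Call $r\in[0,\infty)^d$ \textit{admissible} if for every tuple $T$ of contractions, $(r_1T_1,\ldots,r_dT_d)$ has a normal dilation consisting of contractions. For $B\in M_n^d$ and an operator tuple $X$, put
\[
L_B(X)=\sum_{j=1}^d(B_j\otimes X_j+B_j^*\otimes X_j^*).
\]
We call $B$ a \textit{test tuple} if $L_B(z)\le I$ for all $z\in\bT^d$. The following duality is well known; see \cite[Proposition 2.13]{DM} for a version concerning pairs.

\begin{lemma}\label{lem:dual}
Let $r\in[0,\infty)^d$, and write $rX=(r_1X_1,\ldots,r_dX_d)$.
\begin{enumerate}
\item If $r$ is admissible and $L_B(z)\le Y$ for all $z\in\bT^d$, then $L_B(rT)\le Y\otimes I$ for every tuple $T$ of contractions.
\item If $L_B(rU)\le I$ for all test tuples $B$ and all tuples $U$ of unitary matrices, then $r$ is admissible.
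\end{enumerate}
In particular, the admissible set is closed, and $C_d$ is the supremum of the largest eigenvalue of $L_B(U)$ over such $B$ and $U$.
\end{lemma}
\begin{proof}
For (1), the inequality extends to $z\in\cD^d$ by convexity, and hence to normal tuples of contractions by the spectral theorem. It is preserved by compression.

For (2), Halmos dilation extends the hypothesis to matrix contractions, and compression to finite-dimensional subspaces extends it to any tuple $T$ of contractions. Define a unital map $\phi$ on $\operatorname{span}\{1,z_j,\bar z_j\}\subseteq C(\bT^d)$ by $\phi(z_j)=r_jT_j$ and $\phi(\bar z_j)=r_jT_j^*$. A positive matrix over the domain has the form $Y-L_B(z)$, and integration shows that $Y\ge0$. For $\varepsilon>0$, conjugating $B$ by $(Y+\varepsilon I)^{-1/2}$ produces a test tuple, so $L_B(rT)\le(Y+\varepsilon I)\otimes I$. Thus $\phi$ is completely positive. The theorems of Arveson and Stinespring \cite{paulsen} now dilate $rT$ to commuting unitaries.
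\end{proof}

Let $B$ be a test tuple, and set $S_j=B_j^*B_j+B_jB_j^*$ and $S=\sum_jS_j$. Since $L_B(-z)=-L_B(z)$, we have $L_B(z)^2\le I$ on $\bT^d$. Averaging over the sign changes $z_j\mapsto\pm z_j$ removes the cross terms and leaves $S+\sum_j(z_j^2B_j^2+\bar z_j^2B_j^{*2})\le I$. By convexity,
\begin{equation}\label{eq:squares}
\sum_{j=1}^d(w_jB_j^2+\bar w_jB_j^{*2})\le I-S\qquad\text{for all }w\in\cD^d.
\end{equation}
The choice $w=0$ gives $S\le I$, which is enough to recover the scale $\sqrt{2d}$. However, (\ref{eq:squares}) is itself an inequality to which Lemma \ref{lem:dual} applies.

\begin{lemma}\label{lem:boot}
If $s\in[0,1]^d$ is admissible and $r\in[0,\infty)^d$ satisfies $\sum_j\frac{2r_j^2}{1+s_j}\le1$, then $r$ is admissible.
\end{lemma}
\begin{proof}
Fix a test tuple $B$ and unitary matrices $U_j$. Let $k_j=B_j\otimes U_j$, $h_j=k_j+k_j^*$, and $G_j=k_j^2+k_j^{*2}$. Then
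\[
h_j^2=S_j\otimes I+G_j,\qquad S_j\otimes I-G_j=(k_j-k_j^*)^*(k_j-k_j^*)\ge0,
\]
and therefore
\[
\frac{1+s_j}{2}h_j^2=S_j\otimes I+s_jG_j-\frac{1-s_j}{2}(S_j\otimes I-G_j)\le S_j\otimes I+s_jG_j.
\]
Lemma \ref{lem:dual}(1), applied to (\ref{eq:squares}) and the unitaries $U_j^2$, gives $\sum_js_jG_j\le(I-S)\otimes I$. Hence $\sum_j\frac{1+s_j}{2}h_j^2\le I$. For a unit vector $\xi$, the Cauchy--Schwarz inequality yields
\[
\langle L_B(rU)\xi,\xi\rangle\le\sum_jr_j\|h_j\xi\|\le\Big(\sum_j\frac{2r_j^2}{1+s_j}\Big)^{1/2}\Big(\sum_j\frac{1+s_j}{2}\|h_j\xi\|^2\Big)^{1/2}\le1,
\]
and Lemma \ref{lem:dual}(2) applies.
\end{proof}

\begin{theorem}\label{thm:upper}
If $a_1,\ldots,a_d>0$ satisfy
\[
\sum_{j=1}^d\frac{2}{a_j(a_j+1)}\le1,
\]
then every $d$-tuple of contractions has a normal dilation $N$ with $\|N_j\|\le a_j$ for each $j$. In particular, $C_d(C_d+1)\le2d$.
\end{theorem}
\begin{proof}
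Put $r_j=1/a_j$, so that $\sum_j2r_j^2/(1+r_j)\le1$ and each $r_j\le1$. Since $0$ is admissible and the admissible set is closed, there is a largest $t\in[0,1]$ for which $tr$ is admissible. Let $t'=\sqrt{(1+t)/2}$. From $(1-t)(1-r_j)\ge0$ we obtain
\[
\sum_j\frac{2(t'r_j)^2}{1+tr_j}=\sum_j\frac{(1+t)r_j^2}{1+tr_j}\le\sum_j\frac{2r_j^2}{1+r_j}\le1.
\]
By Lemma \ref{lem:boot}, $t'r$ is admissible. Thus $t'\le t$, which forces $t=1$.
\end{proof}

Lemma \ref{lem:boot} treats the $U_j^2$ as arbitrary unitaries. When $U$ is nearly extremal, though, its members nearly anticommute on a suitable vector, so their squares nearly commute there. We exploit this with a sequence of weak measurements, whose outcomes are combined by the Riesz products familiar from the theory of Sidon sets.

\begin{theorem}\label{thm:third}
There is an absolute constant $c_1>0$ such that $C_d\le\sqrt{2d}\,(1-c_1d^{-1/3})$ for all $d$.
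\end{theorem}
\begin{proof}
Let $m=2d$. Fix a test tuple $B$, unitary matrices $U_j$, and a unit vector $\xi$, and define $\delta$ by $\langle L_B(U)\xi,\xi\rangle=(1-\delta)\sqrt m$. By Lemma \ref{lem:dual}, it suffices to prove $\delta\ge c_1d^{-1/3}$. Theorem \ref{thm:upper} gives $C_d\le\sqrt m-\frac14$, so $\delta\ge1/(4\sqrt m)$.

The indices $\alpha,\beta$ range over $\{\pm1,\ldots,\pm d\}$, with $B_{-j}=B_j^*$, $U_{-j}=U_j^*$, and $z_{-j}=\bar z_j$. Put $b_\alpha=\sqrt m\,B_\alpha$. We regard $b_\alpha$ and $U_\beta$ as commuting operators on the tensor product. For families of vectors indexed by $\alpha$ or by $(\alpha,\beta)$, we write $x\approx y$ if the average of $\|x-y\|^2$ is $O(\delta)$. All implied constants are absolute, and integrals are taken against Haar probability measure.

\textbf{Step I}. We first find the approximate relations satisfied on $\xi$. Since $\bE_\alpha b_\alpha^*b_\alpha=S\le I$ and $\bE_\alpha\langle b_\alpha\xi,U_\alpha^*\xi\rangle=1-\delta$, we have
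\begin{equation}\label{eq:sync}
b_\alpha\xi\approx U_\alpha^*\xi\qquad\text{and}\qquad\langle(I-S)\xi,\xi\rangle\le1-(1-\delta)^2\le2\delta.
\end{equation}
Because $0\le I-L_B(z)^2\le I$, it follows that
\[
\int\|(I-L_B(z)^2)\xi\|^2\,dz\le\int\langle(I-L_B(z)^2)\xi,\xi\rangle\,dz=\langle(I-S)\xi,\xi\rangle\le2\delta.
\]
Parseval's identity then gives $m^{-2}\sum_{\beta\ne\pm\alpha}\|(b_\alpha b_\beta+b_\beta b_\alpha)\xi\|^2\le4\delta$. Using $S\le I$ again, we have $b_\alpha b_\beta\xi\approx U_\beta^*b_\alpha\xi\approx U_\beta^*U_\alpha^*\xi$. The pairs with $\beta=\pm\alpha$ have proportion $2/m=O(\delta)$, so
\begin{equation}\label{eq:anti}
U_\alpha U_\beta\xi\approx-U_\beta U_\alpha\xi.
\end{equation}

Choose polar decompositions $b_\alpha=W_\alpha|b_\alpha|$ with $W_\alpha$ unitary and $W_{-\alpha}=W_\alpha^*$, and let $\Theta_\alpha=W_\alpha U_\alpha$. By (\ref{eq:sync}), $|b_\alpha|\xi\approx\Theta_\alpha^*\xi$ and $|b_\alpha|\Theta_\alpha^*\xi=U_\alpha^*b_{-\alpha}\xi\approx\xi$. Thus $(I+|b_\alpha|)(\Theta_\alpha^*\xi-\xi)\approx0$, which implies $\Theta_\alpha\xi\approx\xi$. By (\ref{eq:anti}), $\Theta_\alpha U_\beta\xi\approx-U_\beta\Theta_\alpha\xi\approx-U_\beta\xi$, and hence
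\begin{equation}\label{eq:fixed}
\Theta_\alpha^2U_\beta\xi\approx U_\beta\xi.
\end{equation}

\textbf{Step II}. Define a unital completely positive map on the second tensor factor by $\Phi(X)=\frac12(X+\bE_\alpha U_\alpha^{*2}XU_\alpha^2)$. Let $\Gamma$ be a product of $s$ independent random unitaries, each equal to $I$ with probability $\frac12$, and otherwise equal to $\Theta_\alpha^2$ for a uniform $\alpha$. Then $I\otimes\Phi^s(X)=\bE\,\Gamma^*(I\otimes X)\Gamma$. Also $\bE\,\Gamma=\Psi^s$, where $\Psi=\frac12(I+\bE_\alpha\Theta_\alpha^2)$ satisfies $0\le\Psi\le I$. For any vector $\zeta$,
\[
\bE\|\Gamma\zeta-\zeta\|^2=2\langle(I-\Psi^s)\zeta,\zeta\rangle\le2s\langle(I-\Psi)\zeta,\zeta\rangle=\frac s2\,\bE_\alpha\|\Theta_\alpha^2\zeta-\zeta\|^2.
\]
For $\zeta=U_\beta\xi$, the average over $\beta$ is $O(s\delta)$ by (\ref{eq:fixed}). Since $\langle U_j^2U_j^*\xi,U_j\xi\rangle=1$, this and (\ref{eq:sync}) give
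\begin{equation}\label{eq:slow}
\begin{aligned}
\frac1d\sum_j\langle b_j^2\Phi^s(U_j^2)\xi,\xi\rangle
&=\frac1d\sum_j\bE\langle U_j^2\Gamma U_j^*\xi,\Gamma U_j\xi\rangle+O(\sqrt\delta)\\
&=1+O\big(\sqrt{(s+1)\delta}\big).
\end{aligned}
\end{equation}
Fix an absolute constant $\kappa\in(0,\frac1{16}]$ such that the real part of (\ref{eq:slow}) is at least $\frac12$ whenever $(s+1)\delta\le\kappa$. We may assume $\delta\le\kappa$, as otherwise the desired bound holds with $c_1=\kappa$. Let $q=\lfloor\kappa/\delta\rfloor$ and $\eta=\sqrt{q/m}$. From $1/m\le16\delta^2$ we see that $\eta^2\le\frac1{16}$.

\textbf{Step III}. For $z\in\bT^d$, let $Q(z)$ be the self-adjoint matrix $2^{-1/2}(I+m^{-1/2}\sum_\alpha\bar z_\alpha U_\alpha^2)$. Expansion shows that
\begin{equation}\label{eq:kraus}
\int Q(z)XQ(z)\,dz=\Phi(X),\qquad\int z_\alpha Q(z)XQ(z)\,dz=\frac{U_\alpha^2X+XU_\alpha^2}{2\sqrt m}.
\end{equation}
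On $(\bT^d)^q$, the function $F=Q(z^{(1)})\cdots Q(z^{(q)})Q(z^{(q)})\cdots Q(z^{(1)})$ is therefore positive with integral $I$. Define scalar functions
\[
w_j=\frac14\im\prod_{s=1}^q\Big(1+\frac{i\re z_j^{(s)}}{\sqrt q}\Big)+\frac i4\im\prod_{s=1}^q\Big(1+\frac{i\im z_j^{(s)}}{\sqrt q}\Big).
\]
Each product has modulus at most $\sqrt e$, so $|w_j|\le1$. Let $M_j=\int w_jF$. Tensor (\ref{eq:squares}) with $F$, integrate, and evaluate at $\xi$. By (\ref{eq:sync}), the result is
\begin{equation}\label{eq:tested}
\re\frac1d\sum_j\langle b_j^2M_j\xi,\xi\rangle\le2\delta.
\end{equation}

The expansion of $w_j$ has only terms of odd degree, and its linear part is $\frac1{4\sqrt q}\sum_sz_j^{(s)}$. By (\ref{eq:kraus}), $\int z_j^{(s)}F=m^{-1/2}\Phi^{s-1}(U_j^2)$. Further, a product of $k$ real or imaginary parts taken from distinct $z^{(s)}$ integrates against $F$ to a matrix of norm at most $m^{-k/2}$. It follows that
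\[
M_j=\frac{\eta}{4q}\sum_{s=0}^{q-1}\Phi^s(U_j^2)+E_j,\qquad\|E_j\|\le\frac12\sum_{k\ge3}\binom qk(qm)^{-k/2}\le\eta^3.
\]
The matrices $E_j$ contribute at most $\eta^3\,\bE_\alpha\|b_\alpha\xi\|^2\le\eta^3$ in modulus to (\ref{eq:tested}). By the choice of $\kappa$,
\[
2\delta\ge\frac\eta8-\eta^3\ge\frac\eta{16}\ge\frac1{16}\sqrt{\frac{\kappa}{2\delta m}}.
\]
Thus $\delta^3$ is at least an absolute multiple of $1/d$.
\end{proof}

\section{Flux and Sharpness}\label{sec:lower}

The previous section indicates what a nearly extremal tuple must look like. Its members should nearly anticommute, while their squares should be far from having a common eigenvector. The next lemma reduces the construction of such a tuple to a problem about commutation on a large subspace.

\begin{lemma}\label{lem:criterion}
Let $V_1,\ldots,V_d$ be unitary matrices, let $P$ be a projection, and let $\beta\ge0$. Suppose that
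\begin{enumerate}
\item $XYP=YXP$ for all $X,Y\in\{V_1,V_1^*,\ldots,V_d,V_d^*\}$, and
\item $\frac1d\sum_j|\langle V_j\psi,\psi\rangle|^2\le\beta^2$ for every unit vector $\psi$ in the range of $P$.
\end{enumerate}
Then $C_d\ge\tau(P)\sqrt{2d/(1+\beta)}$.
\end{lemma}
\begin{proof}
Let $f_1,\ldots,f_d\in M_{2^d}$ satisfy the canonical anticommutation relations $f_jf_k+f_kf_j=0$ and $f_jf_k^*+f_k^*f_j=\delta_{jk}I$. Define
\[
U_j=f_j\otimes I+f_j^*\otimes V_j,\qquad \widehat P=I\otimes P.
\]
The relations show that $U_j$ is unitary and $U_j^2=I\otimes V_j$. For $j\ne k$, the anticommutator of $U_j^{\pm1}$ and $U_k^{\pm1}$ is a sum of terms $ff'\otimes(XY-YX)$, where $X\in\{I,V_j^{\pm1}\}$ and $Y\in\{I,V_k^{\pm1}\}$. By (1), its product with $\widehat P$ is zero. Therefore, for $z\in\bT^d$, the self-adjoint matrix $H(z)=\sum_j(z_jU_j^*+\bar z_jU_j)$ satisfies
\[
\widehat PH(z)^2\widehat P=I\otimes P\Big(2dI+\sum_j(\bar z_j^2V_j+z_j^2V_j^*)\Big)P\le2d(1+\beta)I,
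\]
where the inequality follows from (2). That is, $\|H(z)\widehat P\|\le\sqrt{2d(1+\beta)}$, and this extends to $z\in\cD^d$ by convexity. Since $U$ has a normal dilation with joint spectrum in $C_d\cdot\cD^d$, Lemma \ref{lem:trace} gives
\[
2d\,\tau(P)=\sum_j\tau(U_j^*\widehat PU_j+U_j\widehat PU_j^*)\le C_d\sqrt{2d(1+\beta)}.\qedhere
\]
\end{proof}

We need $\tau(P)$ close to $1$ and $\beta$ close to $0$. Our source of examples is the Aharonov--Bohm effect: translations in the plane commute away from a point carrying magnetic flux, but the flux can be detected from any distance.

Fix an integer $R\ge2$, and let $L=2R$, $\Lambda=(\bZ/3L\bZ)^2$, and $\omega=e^{2\pi i/3}$. Define unitaries on $\ell^2(\Lambda)$, with standard basis $(e_x)$, by
\[
ue_x=e_{x+(1,0)},\qquad ve_x=\chi(x)e_{x+(0,1)},\qquad
\chi(x)=\begin{cases}\omega^{\lceil x_1/L\rceil}&\text{if }L\mid x_2,\\1&\text{otherwise.}\end{cases}
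\]
The function $\chi$ is well defined because $\omega^3=1$. If we follow a closed lattice path from $x$ by applying $u^{\pm1}$ and $v^{\pm1}$, then $e_x$ is multiplied by a scalar, the \textit{holonomy} of the path. The counterclockwise boundary of the unit square with lower left corner $x$ has holonomy $\chi(x+(1,0))\overline{\chi(x)}$. This equals $\omega$ if $L$ divides both coordinates of $x$, in which case we call the unit square \textit{marked}, and it equals $1$ otherwise. Consequently, the counterclockwise boundary of a larger square has holonomy $\omega^k$, where $k$ is the number of marked squares it encloses.

There are nine marked squares. For $1\le r\le R$, the lattice points at $\ell^\infty$-distance $r-\frac12$ from the center of a marked square form a cycle of length $8r-4$, which we call a \textit{ring} of index $r$. The rings partition $\Lambda$, and we let $\rho(x)$ be the index of the ring containing $x$. For uniformly random $x\in\Lambda$,
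\begin{equation}\label{eq:law}
\mathbb P(\rho(x)=r)=\frac{2r-1}{R^2},\qquad1\le r\le R.
\end{equation}
If $\rho(x)\ge2$, then $x$ is not a corner of a marked square, so
\begin{equation}\label{eq:flat}
gg'e_x=g'ge_x\qquad\text{for all }g,g'\in\{I,u,u^*,v,v^*\}.
\end{equation}

Let $g$ be the random unitary which equals $I$ with probability $\frac12$ and each of $u,u^*,v,v^*$ with probability $\frac18$. The following is a discrete, two-particle version of the magnetic Hardy inequality of Laptev and Weidl \cite{LW}. As in their argument, we keep only the angular part of the energy.

\begin{lemma}\label{lem:hardy}
The operator $M=\bE(g\otimes g^*)$ satisfies $0\le M\le D\otimes I$, where $D$ is multiplication by $\exp\big(-\frac1{128\rho(x)^2}\big)$.
\end{lemma}
\begin{proof}
Let $\tilde u=u\otimes u^*$ and $\tilde v=v\otimes v^*$. Then $M=\frac12I+\frac18(\tilde u+\tilde u^*+\tilde v+\tilde v^*)\ge0$, and for $f\in\ell^2(\Lambda\times\Lambda)$,
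\begin{equation}\label{eq:energy}
8\langle(I-M)f,f\rangle=\|f-\tilde uf\|^2+\|f-\tilde vf\|^2.
\end{equation}
The right side is a sum of terms $|f(b)-\theta_{ab}f(a)|^2$ with $|\theta_{ab}|=1$, one for each edge from a point $a=(x,y)$ to a point $b=(x+h,y-h)$, where $h\in\{(1,0),(0,1)\}$.

For a ring $\mathcal R$ of index $r$ and a point $c\in\Lambda$, the points $(x,c-x)$, $x\in\mathcal R$, form a cycle of length $\ell=8r-4$ in this graph. These cycles partition $\Lambda\times\Lambda$. The map $x\mapsto c-x$ is a rotation by $\pi$, so as $x$ traverses $\mathcal R$ counterclockwise, $c-x$ traverses the boundary of another square counterclockwise. Both squares have side $2r-1<L$. The first encloses exactly one marked square, and the second encloses at most one. Hence the product of the phases around the cycle is $\omega$ or $\omega^2$.

After multiplying the values of $f$ by unimodular constants, we may take the phases along the cycle to be equal. The Fourier transform on $\bZ/\ell\bZ$ then shows that the quadratic form given by the edges of the cycle has eigenvalues $4\sin^2(\pi(k\pm\frac13)/\ell)$, $0\le k<\ell$, for one choice of sign. Each is at least
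\[
4\sin^2\frac{\pi}{3\ell}\ge\frac4{\ell^2}\ge\frac1{16r^2}.
\]
Discarding all other edges in (\ref{eq:energy}) yields
\[
\langle(I-M)f,f\rangle\ge\sum_{x,y}\frac{|f(x,y)|^2}{128\rho(x)^2},
\]
and the claim follows from $1-t\le e^{-t}$.
\end{proof}

\begin{remark}
The flux is chosen to be $\frac13$ so that the contributions of the two particles never cancel. By (\ref{eq:law}), commutation fails on a set of measure $R^{-2}$, whereas the weight $\rho^{-2}$ has mean at least $R^{-2}\log R$. Tensor powers will amplify this logarithmic advantage.
\end{remark}

To control the number of unitaries, we use the following case of the matrix Hoeffding inequality.

\begin{proposition}\label{prop:tropp}(\cite[Theorem 1.3]{tropp})
Let $X_1,\ldots,X_d$ be independent random self-adjoint $k\times k$ matrices with $\bE X_j=0$ and $\|X_j\|\le2$. For $t\ge0$, the probability that $\sum_jX_j$ has an eigenvalue at least $t$ is at most $k\,e^{-t^2/(32d)}$.
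\end{proposition}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_2$ such that for all sufficiently large $d$,
\[
C_d\ge\sqrt{2d}\,\Big(1-c_2\frac{\log\log d}{\log d}\Big).
\]
Consequently, $C_d/\sqrt d\to\sqrt2$.
\end{theorem}
\begin{proof}
Set
\[
R=\lfloor d^{1/4}\rfloor,\qquad n=\Big\lceil\frac{256R^2\log\log R}{\log R}\Big\rceil,\qquad\varepsilon=\frac n{R^2},
\]
so that $\varepsilon\log R\ge256\log\log R$ and $\varepsilon=O(\log\log d/\log d)$. We apply Lemma \ref{lem:criterion} on $\ell^2(\Lambda)^{\otimes n}=\ell^2(\Lambda^n)$.

\textbf{Step I}. For $\mathbf x=(x^1,\ldots,x^n)\in\Lambda^n$, let $Z(\mathbf x)=\sum_i\rho(x^i)^{-2}$. Call $\mathbf x$ \textit{good} if $\rho(x^i)\ge2$ for every $i$ and $Z(\mathbf x)\ge\varepsilon\log R-1$. Let $P$ be the projection onto the span of the basis vectors at good points. For uniformly random $\mathbf x$, (\ref{eq:law}) shows that some $\rho(x^i)$ equals $1$ with probability at most $\varepsilon$, and that
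\[
\bE Z=\varepsilon\sum_{r=1}^R\frac{2r-1}{r^2}\ge\varepsilon\log R,\qquad
\operatorname{Var}Z\le\varepsilon\sum_{r=1}^R\frac{2r-1}{r^4}\le2\varepsilon.
\]
Chebyshev's inequality gives $\tau(P)\ge1-3\varepsilon$.

\textbf{Step II}. Let $V_1,\ldots,V_d$ be independent copies of $V=g_1\otimes\cdots\otimes g_n$, where the $g_i$ are independent copies of $g$. Applying (\ref{eq:flat}) in each tensor factor, we see that condition (1) of Lemma \ref{lem:criterion} holds for every outcome.

After the tensor factors are reordered, $\bE(V\otimes V^*)$ equals $M^{\otimes n}$. Tensor products preserve inequalities between positive operators, so Lemma \ref{lem:hardy} gives
\[
0\le\bE(V\otimes V^*)\le D^{\otimes n}\otimes I.
\]
Now $D^{\otimes n}$ is multiplication by $e^{-Z/128}$. Hence for every unit vector $\psi$ in the range of $P$,
\begin{equation}\label{eq:mean}
\langle\bE(V\otimes V^*)\,\psi\otimes\psi,\psi\otimes\psi\rangle\le e^{(1-\varepsilon\log R)/128}\le\frac2{(\log R)^2}.
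\end{equation}

\textbf{Step III}. The matrices $X_j=\re(V_j\otimes V_j^*)-\bE(V\otimes V^*)$ satisfy the hypotheses of Proposition \ref{prop:tropp}, with $k=|\Lambda|^{2n}=(6R)^{4n}$. For $t=6\sqrt{d\log k}$, the probability in that proposition is less than $1$. We may therefore fix an outcome with
\[
\frac1d\sum_jX_j\le12\sqrt{\frac{n\log(6R)}{d}}\;I.
\]
Since $|\langle V_j\psi,\psi\rangle|^2=\langle\re(V_j\otimes V_j^*)\,\psi\otimes\psi,\psi\otimes\psi\rangle$, it follows from (\ref{eq:mean}) that condition (2) of Lemma \ref{lem:criterion} holds with
\[
\beta^2=\frac2{(\log R)^2}+12\sqrt{\frac{n\log(6R)}{d}}.
\]
For large $d$ we have $n\le R^2\le\sqrt d$, so $\beta=O(1/\log d)$. We conclude that
\[
C_d\ge\frac{1-3\varepsilon}{\sqrt{1+\beta}}\,\sqrt{2d},
\]
which is the stated bound. The limit follows because $C_d\le\sqrt{2d}$.
\end{proof}

The leading term of $C_d$ is thus settled, and Theorem \ref{thm:third} shows that $\sqrt{2d}-C_d$ is nevertheless unbounded. The two sides of (\ref{eq:main}) remain far apart, and the logarithm on the right enters through the planar Hardy weight in Lemma \ref{lem:hardy}. We do not know if a different construction can avoid it.

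\begin{problem}
Does $1-C_d/\sqrt{2d}$ decay like a power of $d$, or only like a power of $\log d$?
\end{problem}

\end{document}
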